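\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sharp interior estimates for $u_{11}\cdots u_{nn}=1$]{Sharp interior estimates for the equation $u_{11}\cdots u_{nn}=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an interior $C^2$ estimate for $u_{11}\cdots u_{nn}=1$ in every dimension, in terms of the $L^{n(n-1)/2}$ norm of $\Delta u$. The exponent and the growth of the bound on $\Delta u$ are both optimal. For $n=2$ this gives the sharp form of an estimate of Mooney and Savin. For $n\ge3$ we show that the Pogorelov estimate is false, even on convex domains, although it holds at minimum points. We also solve the classical Dirichlet problem on a cube.
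\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns interior regularity for
\begin{equation}\label{Eq}
F(u):=(u_{11}\cdots u_{nn})^{1/n}=1
\end{equation}
in domains of $\mathbb{R}^n$, $n\ge2$. The equation is elliptic and concave on coordinate-convex functions, that is, continuous functions that are convex on segments parallel to the axes. By a solution we mean a coordinate-convex viscosity solution. The equation is unchanged by diagonal linear maps of determinant one, and by adding multi-affine functions (those that are affine in each variable). It is not invariant under rotations.

Mooney and Savin \cite{MS} proposed (\ref{Eq}) as a model for concave equations whose solutions need not be convex. Their main theorem bounds $\|u\|_{C^2(B_{1/2})}$ by an unspecified function of $\|u\|_{L^\infty(B_1)}$ when $n=2$. For $n\ge3$ they found singular solutions, and they asked which conditions restore the estimate. The expected candidate is a Pogorelov estimate \cite{P}: if $u$ vanishes on $\partial\Omega$, then $D^2u(x)$ should be controlled by $\operatorname{dist}(x,\partial\Omega)$ and $\operatorname{diam}\Omega$. We know of no earlier interior $C^2$ estimate for (\ref{Eq}) with $n\ge3$.

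Our first result extends the estimate of \cite{MS} to all dimensions and makes it quantitative. Throughout the paper,
$$p=\frac{n(n-1)}2.$$

\begin{thm}\label{Main}
Let $u$ solve (\ref{Eq}) in $B_1\subset\mathbb{R}^n$, and assume that $I:=\int_{B_1}(\Delta u)^p<\infty$. Then $u$ is smooth, and
$$\sup_{B_{1/2}}\Delta u\le\begin{cases} \exp(CI^2), & n=2,\\ \exp(CI), & n\ge3,\end{cases}$$
where $C=C(n)$. Moreover, $\|u\|_{C^k(B_{1/2})}\le C(n,k,I,\|u\|_{L^\infty(B_1)})$ for every $k$.
\end{thm}

\noindent When $n=2$ we have $p=1$, and $I$ is the mass of the nonnegative measure $\Delta u$. This mass is locally controlled by $\|u\|_{L^\infty}$, so no hypothesis remains.

\begin{cor}\label{Plane}
Every solution of (\ref{Eq}) in $B_1\subset\mathbb{R}^2$ satisfies
$$\|u\|_{C^2(B_{1/2})}\le\exp\big(C\|u\|^2_{L^\infty(B_1)}\big).$$
\end{cor}

\noindent The Liouville theorem of \cite{MS} extends in the same way.

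\begin{cor}\label{Liouville}
If $u$ solves (\ref{Eq}) in $\mathbb{R}^n$ and $\liminf_{R\to\infty}R^{-n}\int_{B_R}(\Delta u)^p<\infty$, then $u$ is the sum of a quadratic form $\sum a_ix_i^2$ and a multi-affine function.
\end{cor}

Our second result shows that the Pogorelov estimate fails. We write $x=(x',x_n)$.

\begin{thm}\label{Cone}
Let $n\ge3$ and $\Omega=\{|x'|+|x_n|<1\}$. The solution of (\ref{Eq}) in $\Omega$ with $u|_{\partial\Omega}=0$ is Lipschitz in $\overline\Omega$. There is $h>0$ such that it is not differentiable at any point $(0,x_n)$ with $1-h<|x_n|<1$.
\end{thm}

\noindent The a priori estimate for smooth solutions fails as well, even if the constant may depend on the gradient (Remark \ref{SmoothFailure}). This separates (\ref{Eq}) from the real Monge-Amp\`ere equation, and also from the complex one, for which such an estimate was recently proved in \cite{II}. What survives is the estimate at a minimum point.

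\begin{thm}\label{Minimum}
Let $\Omega$ be bounded, and let $u,w\in C(\overline\Omega)$ satisfy $|Du|,|Dw|\le L$ in $\Omega$. Assume that $u$ solves (\ref{Eq}), that $w$ is coordinate-convex, and that $u\ge w$ on $\partial\Omega$. If $u-w$ attains a negative minimum $-\delta$ at $x_0$, then $u$ is smooth near $x_0$ and
$$\delta\,\Delta u(x_0)\le C(n)L^2.$$
\end{thm}

\begin{rem}
Consequently, a solution is smooth near $x_0$ if and only if $u-w$ has a strict local minimum at $x_0$ for some $w$ that is coordinate-convex near $x_0$. For the necessity, take $w=u-c|x-x_0|^2$. Theorem \ref{Minimum} also shows that the solution in Theorem \ref{Cone} is smooth near the origin, so its singular segments end inside the domain.
\end{rem}

Next, we answer the question in \cite{MS} on classical solvability for $n\ge3$ when the domain is a cube (or, by scaling, a box). Let $Q_r=(-r,r)^n$ and $Q_r(x)=x+Q_r$.

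\begin{thm}\label{DP}
Let $\varphi\in C^{1,\alpha}(\overline{Q_1})$ be coordinate-convex, with $1-2/n<\alpha\le1$. Then (\ref{Eq}) has exactly one solution $u\in C(\overline{Q_1})$ with $u=\varphi$ on $\partial Q_1$, and $u\in C^\infty(Q_1)$.
\end{thm}

Our last result says that the exponents above are the right ones.

\begin{thm}\label{Sharp}
\textup{(i)} In each dimension there are smooth solutions in $B_1$, with $I$ arbitrarily large, that satisfy the reverse of the first inequality in Theorem \ref{Main} with $C$ replaced by some $c(n)>0$. Corollary \ref{Plane} is optimal in the same sense.

\textup{(ii)} For $n\ge3$ there is a solution in $Q_1$ that is not $C^2$ near $0$, although $\Delta u\in L^q(Q_{1/2})$ for all $q<p$ and its boundary values are those of a coordinate-convex function in $C^{1,1-2/n}(\overline{Q_1})$.
\end{thm}

The exponents $p$ and $1-2/n$ are familiar from the real Monge-Amp\`ere equation, through work of Urbas \cite{U} and, for the critical Sobolev exponent, of Collins and Mooney \cite{CM}. Those results rest on strict convexity and on Pogorelov's estimate, and Theorem \ref{Cone} rules out the latter here.

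We use instead two ideas from recent work on Hessian equations. The first is the three-point maximum principle of Hung, Liu and Trudinger \cite{HLT}. Lemma \ref{ThreePoint} adapts their test function to coordinate lines, with the cutoff $u-w$ at the middle point. The second is a regularity criterion at a single scale, in which an average of $u$ serves as a barrier. Jin, Liu and Zhang \cite{JLZ} proved such a criterion for real and complex Hessian equations, building on work of Deng, Hu, Huang, Liu, Sheng and Zhang and of Lyu (see \cite{JLZ} for references). Proposition \ref{OneScale} is an anisotropic criterion of this kind. It loses only a fixed factor between the initial scale and scale zero, which leads to the sharp bounds. The proof of Theorem \ref{DP} follows the automorphism method of Bedford and Taylor \cite{BT}.

The theorems are proved in Sections \ref{SecMain}--\ref{SecSharp}, and Section \ref{SecOpen} lists what we could not settle. Standard facts on viscosity solutions, labelled (A1)--(A4), are collected in the Appendix. Unless otherwise indicated, $C$ and $c$ are positive constants depending only on $n$.

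%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interior $C^2$ Estimate}\label{SecMain}

We measure the convexity of $u$ in the direction $e_j$ by the jump in slope
$$J_j(x;a,b)=\frac{u(x+be_j)-u(x)}{b}-\frac{u(x)-u(x-ae_j)}{a},\qquad a,b>0.$$
It is nonnegative, and nondecreasing in $a$ and $b$. Set
$$J_j(x,r)=\sup_{a+b\le r}J_j(x;a,b),\qquad D_j(x,r)=u(x+re_j)+u(x-re_j)-2u(x).$$
Then
\begin{equation}\label{JD}
rJ_j(x,r)\le D_j(x,r)\le rJ_j(x,2r).
\end{equation}
The following lemma carries a bound on $J_j$ to smaller scales.

\begin{lem}\label{ThreePoint}
Let $G$ be a bounded open set, $K,r>0$ and $N\ge2(n+3)$. Assume that in a neighborhood of $\overline G+[-r,r]e_j$ the function $u$ solves (\ref{Eq}), the function $w+(K/r)x_j^2$ is coordinate-convex, and $\eta:=u-w\ge0$. If
$$J_j(\cdot,r)\le K\ \text{ on }\overline G,\qquad \eta\ge NKr\ \text{ on }\partial G,$$
then
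$$J_j(x,sr)\le Ks^{1-\frac{n+3}{N}}+\frac{\eta(x)}{Nr}\qquad\text{for }x\in G,\ 0<s\le1.$$
\end{lem}

\begin{proof}
Take $j=n$. Replacing $u$ by $(Kr)^{-1}u(\lambda x',rx_n)$, where $\lambda$ is chosen to preserve the equation, we may assume that $K=r=1$. Put $\theta=1-(n+3)/N$. For $x\in\overline G$ and $a,b\ge0$ with $d:=a+b\le1$, consider
$$Z=\frac{b\,v(x-ae_n)+a\,v(x+be_n)}{d}-u(x)-\frac{ab}{d}\Big(d^\theta+\frac{u(x)-\tilde w(x)}{N}\Big),$$
extended by continuity to $d=0$. For $v=u$ and $\tilde w=w$ we have
$$Z=\frac{ab}{d}\Big(J_n(x;a,b)-d^\theta-\frac{\eta(x)}{N}\Big),$$
and we must show that $Z\le0$. This holds if $x\in\partial G$, if $d=1$, or if $ab=0$.

Suppose that $Z$ is positive somewhere. Now let $v$ be a mollification of $u$, and let $\tilde w\le w$ be a mollification of $w$ minus a small constant. By (A1), $F(v)\ge1$. Also $\tilde w_{ii}\ge0$ for $i<n$, and $\tilde w_{nn}\ge-2$. If the approximations are close enough, the new $Z$ attains its maximum $Z_*$ at a point $(\bar x,a,b)$ with $\bar x\in G$, $a,b>0$ and $d<1$. Write $y=\bar x+be_n$ and $z=\bar x-ae_n$.

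{\bf The outer points.} The function $d\,(Z-Z_*)$ has a maximum at the same point. Its second derivative in $b$ gives
$$v_{nn}(y)\le\partial_b^2(b\,d^\theta)\le2\theta d^{\theta-1}.$$
Its second derivative in $a$ gives the same bound for $v_{nn}(z)$. Let $V$ be the function that is affine in $x_n$ and agrees with $v$ on $\{x_n=y_n\}$ and $\{x_n=z_n\}$. From $F(v)\ge1$ and the concavity of the geometric mean we get
\begin{equation}\label{Outer}
\prod_{i<n}V_{ii}(\bar x)\ge\frac{1}{2\theta d^{\theta-1}}.
\end{equation}

{\bf The middle point.} We now vary $x$, keeping $y_n$ and $z_n$, and hence $d$, fixed. Let $q=(x_n-z_n)(y_n-x_n)/d$. Near $\bar x$ we have $0<q\le1/4$, $|q_n|\le1$ and $q_{nn}=-2/d$. The inequality $Z\le Z_*$ says that $u$ is touched from below at $\bar x$ by the smooth function $\psi$ defined by
$$\psi=V-q\Big(d^\theta+\frac{\zeta}{N}\Big)-Z_*,\qquad\zeta:=\psi-\tilde w.$$
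Differentiating twice, we find that at $\bar x$
\begin{equation}\label{Middle}
\begin{aligned}
(1+q/N)\,\psi_{ii}&\ge V_{ii}>0\qquad(i<n),\\
(1+q/N)\,\psi_{nn}&=2d^{\theta-1}+\frac2N\Big(\frac\zeta d-q_n\zeta_n\Big)+\frac qN\tilde w_{nn}.
\end{aligned}
\end{equation}

It remains to control $\zeta_n$. The number $\psi_n(\bar x)$ lies between the one-sided $x_n$-derivatives of $u$ at $\bar x$. Since $J_n(\bar x,1)\le1$ and $d<1$, this implies
$$u(\bar x\pm de_n)\le u(\bar x)\pm d\,\psi_n(\bar x)+d.$$
We also have $\tilde w(\bar x\pm de_n)\ge\tilde w(\bar x)\pm d\,\tilde w_n(\bar x)-d^2$. Subtracting and using $u\ge\tilde w$, we obtain $|\zeta_n|\le\zeta/d+2$ at $\bar x$. As $d^{\theta-1}\ge1$, it follows that
$$(1+q/N)\,\psi_{nn}\ge2d^{\theta-1}-\frac5N\ge2d^{\theta-1}\Big(1-\frac3N\Big).$$
Together with (\ref{Outer}) and (\ref{Middle}), this gives
$$\prod_{i=1}^n\psi_{ii}(\bar x)\ge\frac1\theta\Big(1+\frac1{4N}\Big)^{-n}\Big(1-\frac3N\Big)\ge\frac1\theta\Big(1-\frac n{4N}-\frac3N\Big)>1.$$
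This is impossible, since $u$ is a supersolution.
\end{proof}

Iterating the lemma gives a regularity criterion that involves only one scale in each direction.

\begin{prop}\label{OneScale}
There is $\varepsilon=\varepsilon(n)\in(0,1/32]$ with the following property. Let $u$ solve (\ref{Eq}) in $Q_{3R}$, let $t,r_1,\dots,r_n>0$, and put $M_j=t/r_j^2$. Assume that
\begin{equation}\label{Small}
\big(1+\sqrt{M_1\cdots M_n}\,\big)\max_jr_j\le\varepsilon R,
\end{equation}
and that $J_j(\cdot,r_j)\le M_jr_j$ in $Q_{2R}$ for all $j$. Then $u$ is smooth in $Q_R$, and $u_{jj}\le4M_j$ there.
\end{prop}

\noindent By (\ref{JD}), the bound on $J_j$ holds if $D_j(\cdot,r_j)\le t$.

\begin{proof}
For $k\ge0$ let
$$r_{j,k}=2^{-k}r_j,\qquad R_k=(1+2^{-k/2})R,\qquad\lambda_k=\prod_{l=0}^{k-1}(1+2^{-l-2})<2.$$
We show by induction that
\begin{equation}\label{Induction}
J_j(\cdot,r_{j,k})\le\lambda_kM_jr_{j,k}\quad\text{in }Q_{R_k},\qquad j=1,\dots,n.
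\end{equation}
The case $k=0$ is the hypothesis. Assume (\ref{Induction}) and fix $x_0\in Q_{R_{k+1}}$. Put $\ell=2^{-k/2}R/8$ and $t_k=\lambda_k4^{-k}t$. Then $Q_{2\ell}(x_0)\subset Q_{R_k}$ and $r_{j,k}\le\ell/4$.

With $h_j=r_{j,k}/2$, define
$$T_jf(x)=\int_{-1}^1(1-|s|)f(x+sh_je_j)\,ds,\qquad\bar u=T_1\cdots T_nu.$$
In $Q_{R_k}$ we have $0\le T_ju-u\le D_j(\cdot,h_j)\le t_k$ and $(T_ju)_{jj}=h_j^{-2}D_j(\cdot,h_j)\le4M_j$. The $T_j$ are commuting averages, so in $Q_{3\ell/2}(x_0)$
$$0\le\bar u-u\le nt_k,\qquad\bar u_{jj}\le4M_j,\qquad F(\bar u)\ge1.$$
The last two inequalities, applied to mollifications of $\bar u$, and (\ref{Small}) give
$$\bar u_{jj}\ge\prod_{i\ne j}\frac1{4M_i}=\frac{4^{1-n}\,t}{r_j^2M_1\cdots M_n}\ge\frac{4^{1-n}\,t}{\varepsilon^2R^2}=:2\mu.$$
Hence $w=\bar u-nt_k-\mu|x-x_0|^2$ is coordinate-convex in $Q_{3\ell/2}(x_0)$, and $\eta=u-w$ satisfies
$$\eta\ge\mu|x-x_0|^2,\qquad\eta(x_0)\le nt_k.$$

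Apply Lemma \ref{ThreePoint} with $G=Q_\ell(x_0)$, $r=r_{j,k}$, $K=t_k/r$, $s=1/2$ and
$$N=\mu\ell^2/t_k\ge c\,\varepsilon^{-2}2^k.$$
For $\varepsilon$ small we get
$$J_j(x_0,r_{j,k+1})\le\frac K2\Big(2^{\frac{n+3}N}+\frac{2n}N\Big)\le\frac K2(1+2^{-k-2})=\lambda_{k+1}M_jr_{j,k+1}.$$
This proves (\ref{Induction}). By (\ref{JD}), $D_j(\cdot,h)\le4M_jh^2$ in $Q_R$ along a sequence $h\to0$. Thus $u_{jj}\le4M_j$ as distributions, and $u$ is smooth by (A4).
\end{proof}

\begin{rem}\label{Holder}
Taking all $r_j$ equal, we see that a solution is smooth in any open set where $\max_j\sup D_j(\cdot,h)=o(h^{2-2/n})$ along a sequence $h\to0$. In particular, $C^{1,\alpha}$ solutions with $\alpha>1-2/n$ are smooth.
\end{rem}

The next lemma turns integral bounds into pointwise ones.

\begin{lem}\label{Mass}
If $u$ is coordinate-convex in $Q_2$, then there is a multi-affine function $m$ such that $\|u-m\|_{C^{0,1}(Q_1)}\le C\int_{Q_2}\Delta u$.
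\end{lem}

\begin{proof}
We may assume that $E:=\int_{Q_2}\Delta u$ is finite. On $Q=Q_{15/8}$, let $\Pi_j$ be the $L^2$ projection, in the variable $x_j$, onto affine functions. The $\Pi_j$ commute and are bounded on $L^1(Q)$. Arguing on each line gives $\|u-\Pi_ju\|_{L^1(Q)}\le C\int_Qu_{jj}\le CE$. So $m=\Pi_1\cdots\Pi_nu$ is multi-affine, and $v=u-m$ satisfies $\|v\|_{L^1(Q)}\le CE$.

Since $v$ is subharmonic, $v\le S:=CE$ in $Q_{7/4}$. There $S-v$ is nonnegative and concave in each variable, so
$$(S-v)(x+y)\ge(S-v)(x)\prod_i(1-4|y_i|),\qquad x\in Q_{3/2},\ y\in Q_{1/4}.$$
Integrating in $y$ shows that $|v|\le CE$ in $Q_{3/2}$. Convexity on coordinate lines gives the Lipschitz bound in $Q_1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
We show that $u$ is smooth, with the stated bound on $\Delta u$, in a cube of size $c$ about each $x_0\in B_{1/2}$. The $C^k$ estimates then follow from (A4), and smoothness in all of $B_1$ follows by rescaling. Since $\Delta u\ge n$ we have $I\ge c$, so constant factors can be absorbed in the exponential.

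{\bf The case $n\ge3$.} Let $\kappa>0$ be a small dimensional constant. Because $p>1$,
$$\int_1^\infty\Big(\Lambda^{p-1}\int_{B_1}(\Delta u-\Lambda)_+\Big)\frac{d\Lambda}\Lambda\le\frac I{p(p-1)}.$$
So there is $\Lambda\in[1,\exp(\kappa^{1-n}I)]$ for which $g=(\Delta u-\Lambda)_+$ satisfies
$$\int_{B_1}g\le\kappa^{n-1}\Lambda^{1-p}=\Lambda r^{n-1},\qquad r:=\kappa\Lambda^{-n/2}.$$
By Fubini's theorem there is $\rho\in(3/4,7/8)$ such that the integral of $g$ over the shell $\{||x|-\rho|<2\sqrt n\,r\}$ is at most $C\Lambda r^n$. For $x\in\partial B_\rho$, Lemma \ref{Mass} rescaled gives
$$D_j(x,r)\le Cr^{2-n}\int_{Q_{2r}(x)}(\Lambda+g)\le C_1\Lambda r^2,$$
where $C_1$ does not depend on $\kappa$. The function $u+\frac12D_j(\cdot,r)$ is an average of translates of $u$, hence a subsolution. By comparison (A2), $D_j(\cdot,r)\le C_1\Lambda r^2$ in all of $B_\rho$.

We use Proposition \ref{OneScale} about $x_0$, with $R=1/(12\sqrt n)$, $r_j=r$ and $M_j=C_1\Lambda$. The left side of (\ref{Small}) is at most $\kappa(1+C_1^{n/2})$, so (\ref{Small}) holds for $\kappa$ small. Therefore $\Delta u\le C\Lambda\le\exp(CI)$ in $Q_R(x_0)$.

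{\bf The case $n=2$.} Apply Lemma \ref{Mass} in $Q_{1/4}(x_0)$, subtract the multi-affine function and rescale. We may then assume that $u$ is an $L$-Lipschitz solution in $Q_8$, with $L=CI\ge1$, and we must bound $\Delta u$ in $Q_1$.

We first prove a quantitative form of \cite[Lemma 2.1]{MS}:
\begin{equation}\label{Strict}
D_1(y,1)\ge m:=e^{-16L^2}\qquad\text{for }y\in Q_4.
\end{equation}
By mollification it suffices to treat smooth subsolutions. Write $D=D_1(y,1)$, and for $0<s<1$ let $\Gamma_s$ be the horizontal unit segment centered at $y+se_2$. Then
$$\int_{\Gamma_s}u_{11}\le2D_1(y+se_2,1)\le2(D+4Ls).$$
Since $u_{11}u_{22}\ge1$, the Cauchy-Schwarz inequality gives
$$2L\ge\int_0^1\!\int_{\Gamma_s}u_{22}\ge\int_0^1\frac{ds}{2(D+4Ls)}=\frac1{8L}\log\Big(1+\frac{4L}D\Big).$$
This proves (\ref{Strict}).

Fix $z\in Q_2$, let $l(x_1)$ be a supporting line to $u(\cdot,z_2)$ at $z_1$, and set $f=u(\cdot,z_2)-l\ge0$. By (\ref{Strict}) at $z\pm e_1$, we have $f(z_1\pm2)\ge m$. Take
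$$K=2L,\qquad N=\frac{4L}\varepsilon,\qquad r=\frac m{NK},\qquad w=l(x_1)-Lr-\frac Lr(x_2-z_2)^2.$$
Then $w+(K/r)x_2^2$ is convex, and $\eta=u-w$ satisfies
$$\eta(z)=Lr,\qquad\eta\ge f(x_1)+\frac L{2r}(x_2-z_2)^2.$$
In particular $\eta\ge m=NKr$ on $\partial Q_2(z)$. Lemma \ref{ThreePoint} with $s=N^{-2}$ gives
$$J_2(z,h)\le3L/N,\qquad h:=r/N^2.$$
The same bound holds for $J_1$, by symmetry. Proposition \ref{OneScale} applies with $R=1$, $r_j=h$ and $M_j=3L/(Nh)$, because $h+3L/N\le\varepsilon$. We conclude that
$$\Delta u\le CL^4e^{16L^2}\le\exp(CI^2)\quad\text{in }Q_1.\qedhere$$
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{Plane}}]
Let $S=\|u\|_{L^\infty(B_1)}$. Testing against a cutoff function gives $c\le\int_{B_{7/8}}\Delta u\le CS$. By Theorem \ref{Main} and a covering argument, $\Delta u\le M:=\exp(CS^2)$ in $B_{3/4}$. It remains to bound $b=u_{12}$. From $u_{22}=1/u_{11}$ we get
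$$b_{11}+(u_{11}^2b_2)_2=0,$$
a divergence form equation with coefficients between $M^{-2}$ and $M^2$. The constant in Moser's local boundedness estimate is polynomial in the ellipticity ratio. Using also the interior $W^{2,2}$ estimate for the Laplacian, we obtain
$$\|b\|_{L^\infty(B_{1/2})}\le CM^C\|b\|_{L^2(B_{5/8})}\le CM^C(M+S).\qedhere$$
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{Liouville}}]
Theorem \ref{Main}, applied to $R^{-2}u(Rx)$ along a sequence $R\to\infty$, shows that $\Delta u$ is bounded. By Lemma \ref{Mass}, these rescalings are uniformly bounded in $Q_1$ after subtracting multi-affine functions. Then (A4) gives $|Du_{jj}|=O(1/R)$ in $B_{R/2}$. So each $u_{jj}$ is constant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Pogorelov Estimate}\label{SecPog}

We begin with the counterexample. The idea is to build a barrier from the unknown restriction of $u$ to the axis. By symmetry this restriction already lies below $u$, so the term that we add to it needs to be a subsolution only where it is positive.

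\begin{proof}[{\bf Proof of Theorem \ref{Cone}}]
The function
$$\underline u=\tfrac12\big((|x'|+|x_n|)^2-1\big)=\tfrac12|x|^2+|x'||x_n|-\tfrac12$$
is a subsolution that vanishes on $\partial\Omega$. By (A3) the solution $u$ exists and is unique, and $\underline u\le u\le0$. Convexity on coordinate lines then gives $|u_i|\le1$.

By uniqueness $u$ is even in each variable. Being coordinate-convex, it is nondecreasing in each $|x_i|$. Let $f(x_n)=u(0,x_n)$. Then $f$ is convex, $f(\pm1)=0$, and $a:=-f(0)=-\min u$ lies in $(0,1/2]$. Hence $f\le-a(1-|x_n|)$, and
\begin{equation}\label{ConeData}
u-f\ge0\ \text{ in }\Omega,\qquad u-f\ge a|x'|\ \text{ on }\partial\Omega.
\end{equation}

Write $\rho=|x'|$, and put
$$\kappa=\frac{n-2}{n-1},\qquad\gamma=1+\frac1n,\qquad h=\frac a{12},\qquad\sigma=h^{1-\kappa},\qquad B=3h^{-1/n}.$$
Define
$$T=h+\sigma\rho^\kappa-(1-x_n),\qquad P=B\rho\,T_+^\gamma.$$
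In $\overline\Omega$ we have $\sigma\rho^\kappa\le h+\rho\le h+1-x_n$. So $T\le2h$, and
\begin{equation}\label{PUpper}
P\le12h\rho=a\rho.
\end{equation}

In $U=\Omega\cap\{P>0\}$ the function $P$ is smooth, with
$$P_{nn}=B\gamma(\gamma-1)\rho\,T^{\gamma-2},\qquad P_\rho=B\big(T^\gamma+\gamma\kappa\sigma\rho^\kappa T^{\gamma-1}\big).$$
Both terms of $P_\rho$ are positive and increasing in $\rho$. Differentiating the first, and dividing the second by $\rho$, we find
$$P_{ii}\ge\min\{P_{\rho\rho},\,P_\rho/\rho\}\ge B\gamma\kappa\sigma\rho^{\kappa-1}T^{\gamma-1},\qquad i<n.$$
Since $(n-1)(1-\kappa)=1=n(\gamma-1)$, the powers of $\rho$, $T$ and $h$ cancel in the product:
$$\prod_{i=1}^nP_{ii}\ge\frac{3^n\gamma^n\kappa^{n-1}}n\ge\frac{3^n}{4n}>1.$$
Here we used $\kappa^{n-1}\ge1/4$, which requires $n\ge3$.

As $f$ is convex, $f+P$ is a subsolution in $U$. Each point of $\partial U$ lies on $\partial\Omega$ or has $P=0$, so $f+P\le u$ on $\partial U$ by (\ref{ConeData}) and (\ref{PUpper}). By comparison, $u\ge f+P$ in $U$. In particular,
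$$u(x',x_n)-u(0,x_n)\ge B\,(x_n-1+h)^\gamma\,|x'|\qquad\text{for }x\in\Omega,\ x_n>1-h.$$
Thus $u$ is not differentiable at $(0,x_n)$ for $1-h<x_n<1$. The other segment is obtained by reflection.
\end{proof}

\begin{rem}\label{SmoothFailure}
In any dimension, a solution on a smooth uniformly convex domain with smooth boundary data is a uniform limit of smooth solutions \cite[Remark 3.2]{MS}. By (A2), the same is true for continuous data.

Let $u$ be as above, let $y$ be a singular point, and take $\tau>0$ with $u(y)<-3\tau$. Choose a smooth uniformly convex domain $\Omega'$ with $\{u\le-\tau\}\subset\Omega'\Subset\Omega$, and smooth solutions $u^k\to u$ uniformly in $\Omega'$. For large $k$, the functions $u^k+2\tau$ are smooth and uniformly Lipschitz on the closures of the sets $\{u^k<-2\tau\}$, and they vanish on the boundaries. These sets contain a fixed ball about $y$, but $D^2u^k$ is not uniformly bounded in any neighborhood of $y$.
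\end{rem}

We now turn to the estimate at a minimum point.

\begin{proof}[{\bf Proof of Theorem \ref{Minimum}}]
Let $\eta=u-w+\delta$, so that $\eta\ge0=\eta(x_0)$. The set $\{\eta\le\delta/2\}$ is at distance at least $\delta/(4L)$ from $\partial\Omega$. For $k\ge0$ put
$$N_k=2^{k+1}n(n+3),\qquad\gamma_k=\frac{n+3}{N_k},\qquad s_k=2^{-k-2},\qquad\lambda_k=\frac{s_k^{-\gamma_k}}{1-2s_k}.$$
Note that $\prod_k\lambda_k\le C$. Define
$$r_0=\frac\delta{4LN_0},\quad M_0=\frac{2L}{r_0},\quad r_{k+1}=s_kr_k,\quad M_{k+1}=\lambda_kM_k,\quad H_k=N_kM_kr_k^2.$$
Then $H_0=\delta/2$, $H_{k+1}/H_k=2\lambda_ks_k^2\le1/2$, and $M_k\le CL^2/\delta$. We claim that
\begin{equation}\label{MinInd}
J_j(\cdot,r_k)\le M_kr_k\quad\text{on }\{\eta\le H_k\}.
\end{equation}
For $k=0$ this is the Lipschitz bound. If it holds for $k$, then Lemma \ref{ThreePoint} applies with $G=\{\eta<H_k\}$, $r=r_k$, $K=M_kr_k$ and $N=N_k$. On $\{\eta\le H_{k+1}\}$ it gives
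$$J_j(\cdot,r_{k+1})\le M_kr_k\big(s_k^{1-\gamma_k}+2\lambda_ks_k^2\big)=M_{k+1}r_{k+1}.$$
This proves (\ref{MinInd}). The bound on $\Delta u(x_0)$ follows by letting $k\to\infty$, once we know that $u$ is smooth near $x_0$.

To prove smoothness, let $\gamma=\gamma_0=1/(2n)$, and let $A$ denote constants that may depend on $L$ and $\delta$. The application of Lemma \ref{ThreePoint} with $k=0$ gives
$$J_j(x,h)\le A\big(h^{1-\gamma}+\eta(x)\big)$$
for $x$ near $x_0$ and $h$ small. Since $\eta\ge0$ and $w$ is coordinate-convex,
$$\eta(x\pm he_j)\le2\eta(x)+D_j(x,h)\le3\eta(x)+Ah^{2-\gamma}.$$
Moving from $x_0$ one coordinate at a time, we get $\eta\le AR^{2-\gamma}$ in $Q_{2R}(x_0)$ for small $R$. With $h=R^{3/2}$, it follows that $J_j(\cdot,h)\le Ah^{1-\gamma}$ in this cube. For $r_j=h$ and $M_j=Ah^{-\gamma}$, the left side of (\ref{Small}) is at most $Ah^{3/4}=AR^{9/8}$. So Proposition \ref{OneScale} applies when $R$ is small.
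\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Dirichlet Problem}\label{SecDP}

In this section we use projective maps of a single variable. Fix $j$, write $s=x_j$, and suppress the other variables. For $|a|\le1/2$ and a function $u$ on $\overline{Q_1}$, let
$$u^a(s)=(1+as)\,u\Big(\frac{s+a}{1+as}\Big),\qquad S_au=\frac{u^a+u^{-a}}2.$$
Thus $S_au(s)$ is the height at $s$ of the chord of $u$ between the points $s\pm a(1-s^2)/(1\pm as)$. In particular $S_au=u$ when $s=\pm1$. If $u$ is coordinate-convex, then
\begin{equation}\label{Chord}
S_au-u\ge\tfrac12D_j(\cdot,h)\qquad\text{for }0<h\le|a|(1-s^2)/2.
\end{equation}

For smooth $u$ we have $u^a_{jj}=(1-a^2)^2(1+as)^{-3}u_{jj}$ and $u^a_{ii}=(1+as)u_{ii}$ for $i\ne j$, with the right sides evaluated at the image point. So $F(u)\ge1$ implies $F(u^a)\ge(1-a^2)^{2/n}(1+as)^{1-4/n}$. The terms of first order in $a$ cancel when we average, and concavity gives
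\begin{equation}\label{Almost}
F(S_au)\ge1-Ca^2.
\end{equation}
By mollification, (\ref{Almost}) holds for every subsolution.

\begin{lem}\label{CubeLemma}
Let $0<\alpha\le1$, and let $\varphi\in C^{1,\alpha}(\overline{Q_1})$ be coordinate-convex. There is a unique solution $u\in C(\overline{Q_1})$ with boundary values $\varphi$. For $\rho<1$ and $h\le(1-\rho^2)/4$ it satisfies
$$D_j(\cdot,h)\le C(n,\rho)\big(1+[D\varphi]_{C^{0,\alpha}}\big)h^{1+\alpha}\quad\text{in }Q_\rho.$$
\end{lem}

\begin{proof}
Let $g=\prod_i(1-x_i^2)^{1/n}$. Then $-\frac n2g_{ii}\ge g/(1-x_i^2)$, so $F(-\frac n2g)\ge1$. Hence $\varphi-\frac n2g$ is a subsolution with boundary values $\varphi$, and (A3) provides $u$.

The projective maps preserve each face of the cube. So on $\partial Q_1$,
$$S_au-u=S_a\varphi-\varphi\le C[D\varphi]_{C^{0,\alpha}}|a|^{1+\alpha}.$$
By (\ref{Almost}), $S_au+Ca^2(|x|^2-n)$ is a subsolution. Comparison gives
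$$S_au-u\le C\big(1+[D\varphi]_{C^{0,\alpha}}\big)|a|^{1+\alpha}\quad\text{in }Q_1.$$
Now use (\ref{Chord}) with $a=2h/(1-\rho^2)$.
\end{proof}

Theorem \ref{DP} follows from Lemma \ref{CubeLemma} and Remark \ref{Holder}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the Estimates}\label{SecSharp}

In the plane we rescale the entire solution found in \cite{MS}. In higher dimensions we solve the Dirichlet problem with data modelled on Pogorelov's example \cite{P}.

\begin{proof}[{\bf Proof of Theorem \ref{Sharp}}]
{\bf The case $n=2$.} Let $f$ solve $ff''=1$, with $f(0)=1$ and $f'(0)=0$. Then $1\le f(s)\le1+s^2/2$ and $(f')^2=2\log f$. So $f\le CR\sqrt{\log R}$ on $[-2R,2R]$ for $R\ge2$. The solution $u=R^{-1}f(Rx_1)f(x_2)$ has
$$u_{11}(0)=R,\qquad I\le C\|u\|_{L^\infty(B_2)}\le C\sqrt{\log R}.$$
Theorem \ref{Main} and Corollary \ref{Plane} force $I$ and $\|u\|_{L^\infty(B_1)}$ to tend to infinity with $R$. This proves (i).

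{\bf The case $n\ge3$.} Let $\beta=2-2/n$. For $0\le\epsilon\le1/20$ set
$$\varrho=(\epsilon^2+|x'|^2)^{1/2},\qquad\varphi=A\varrho^\beta(1+x_n^2).$$
We have $\varphi_{nn}=2A\varrho^\beta$ and $\varphi_{jj}\ge A\beta(\beta-1)\varrho^{\beta-2}$ for $j<n$. Since $(n-1)(\beta-2)+\beta=0$, we can fix $A=A(n)$ so that $F(\varphi)\ge4$. (For $\epsilon=0$ this follows by taking a limit.) Let $u$ be the solution in $Q_1$ with boundary values $\varphi$. It is even in each variable. By comparison and by convexity in $x_n$,
\begin{equation}\label{Trap}
\varphi\le u\le2A\varrho^\beta.
\end{equation}
The functions $\varphi$ are bounded in $C^{1,\beta-1}$ uniformly in $\epsilon$. So Lemma \ref{CubeLemma} gives
\begin{equation}\label{Rough}
D_j(\cdot,h)\le Ch^\beta\quad\text{in }Q_{3/4},\qquad h\le c.
\end{equation}
We will show that for $\epsilon>0$,
\begin{equation}\label{Lap}
\Delta u\le C\varrho^{-2/n}\quad\text{in }Q_{1/2}.
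\end{equation}

We first improve (\ref{Rough}) in two directions. If $j=n$, let $G=Q_1$. If $j<n$, let $G=Q_1\cap\{x_j>0\}$, and define $S_a$ using the variable $s=2x_j-1$. It then involves points at distance at most $4|a|x_j$ from $x$. We have $\varphi_{nn}\le2\varphi$, and $x_j^2\varphi_{jj}\le C\varphi$ for $j<n$. So in both cases $S_a\varphi\le(1+Ca^2)\varphi$ for small $a$. Also $S_au=u$ on the two faces of $G$ normal to $e_j$, while $u=\varphi$ on the others. Hence, for some $C_1$,
$$S_au\le(1+C_1a^2)u\ \text{ on }\partial G,\qquad F(S_au)\ge1-C_1a^2\ \text{ in }G.$$
Let $\vartheta=2C_1a^2$. Since $F(\varphi/2)\ge2$ and $\varphi\le u$, the function $(1-\vartheta)S_au+\vartheta\varphi/2$ is a subsolution and lies below $u$ on $\partial G$. Therefore $S_au\le u/(1-\vartheta)$ in $G$. By (\ref{Chord}) and evenness, for $x\in Q_{3/4}$ we get
\begin{equation}\label{Fine}
\begin{aligned}
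D_n(x,h)&\le Ch^2u(x)&&\text{for }h\le c,\\
x_j^2D_j(x,h)&\le Ch^2u(x)&&\text{for }h\le c|x_j|,\ j<n.
\end{aligned}
\end{equation}

Now fix $y\in Q_{1/2}$ with $d:=|y'|\ge\epsilon$, and choose $k<n$ with $|y_k|\ge d/\sqrt n$. The function
$$\tilde u(x)=d^{-\beta}u(y'+dx',\,y_n+x_n)$$
solves (\ref{Eq}) in $Q_{3R}$, for a small $R=R(n)$. By (\ref{Trap}) and (\ref{Fine}), its second differences of step $h\le c$ are at most $Ch^2$ in the directions $e_k$ and $e_n$. By (\ref{Rough}), they are at most $Ch^\beta$ in the other directions.

In Proposition \ref{OneScale} take $t=C\sigma$, $r_k=r_n=\sigma^{1/2}$, and $r_j=\sigma^{1/\beta}$ for the other $n-2$ indices. Then $M_k=M_n=C$, and the other $M_j$ equal $C\sigma^{-1/(n-1)}$. The left side of (\ref{Small}) is at most $C\sigma^{1/(2n-2)}$, so (\ref{Small}) holds for a small $\sigma=\sigma(n)$. Thus $\Delta\tilde u(0)\le C$, which gives (\ref{Lap}) at $y$. Where $|y'|<\epsilon$, (\ref{Lap}) follows from Lemma \ref{CubeLemma} with $\alpha=1$, because $|D^2\varphi|\le C\epsilon^{-2/n}$.

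For $\epsilon>0$ the solution $u$ is smooth by Theorem \ref{DP}, and (\ref{Lap}) gives
$$\int_{Q_{1/2}}(\Delta u)^p\le C\int_{Q_{1/2}}\varrho^{1-n}\le C\log(1/\epsilon).$$
On the other hand, (\ref{Trap}) gives $D_1(0,3\epsilon)\ge2A\epsilon^\beta$, so $\sup_{B_{3\epsilon}}\Delta u\ge c\,\epsilon^{-2/n}$. The solutions $4u(x/2)$ prove (i) as $\epsilon\to0$. Again $I\to\infty$, by Theorem \ref{Main}.

Finally, by (A2) these solutions $u$ converge uniformly to the one with $\epsilon=0$. By (\ref{Lap}), the limit has $\Delta u\in L^q(Q_{1/2})$ for all $q<p$. By (\ref{Trap}) it is comparable to $|x'|^\beta$, so it is not $C^2$ near $0$. This proves (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open Problems}\label{SecOpen}

Our arguments leave the following questions unanswered for $n\ge3$.

\begin{enumerate}
\item Is a solution smooth if it is affine on no coordinate segment? Theorem \ref{Minimum} covers strictly convex solutions, but we do not know whether strict convexity on coordinate lines is enough.
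\item Can the hypothesis of Corollary \ref{Liouville} be replaced by $|u|\le C(1+|x|^2)$?
\item For which convex domains is the solution with zero boundary values smooth? It is smooth on the cube and singular on the double cone.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}

For a coordinate-convex $v$ and a constant $b\ge0$, we write $F(v)\ge b$ if every smooth $\psi$ touching $v$ from above has $F(\psi)\ge b$ at the contact point. A subsolution is a function with $F(v)\ge1$. A continuous $u$ is a supersolution if every smooth $\psi$ touching it from below, with all $\psi_{ii}>0$, has $F(\psi)\le1$ at the contact point. A solution is both. Uniformly bounded coordinate-convex functions are locally uniformly Lipschitz.

\medskip
{\bf (A1) Averages and sums.} Let $\mathcal A=\{a\in(0,\infty)^n:\prod a_i=1\}$. For $\lambda_i\ge0$ we have $n(\prod\lambda_i)^{1/n}=\inf_{\mathcal A}\sum a_i\lambda_i$. So $F(v)\ge b$ means that $\sum a_iv_{ii}\ge nb$ for all $a\in\mathcal A$. After a linear change of variables, each of these inequalities says that $v$ minus a quadratic is subharmonic. It may therefore be read in the sense of distributions. Thus $F(v)\ge b$ is preserved by averaging translates and by locally uniform limits. Also, $F(v)\ge b$ and $F(v')\ge b'$ imply $F(v+v')\ge b+b'$.

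\medskip
{\bf (A2) Comparison.} Let $G$ be bounded, and let $v,u\in C(\overline G)$ be a subsolution and a supersolution with $v\le u$ on $\partial G$. Then $v\le u$ in $G$. Otherwise, for small $\tau>0$, a mollification of $(1+\tau)v$ minus a constant would touch $u$ from below at an interior point. By (A1) it has $F\ge1+\tau$, a contradiction.

\medskip
{\bf (A3) Existence.} Let $\Omega$ be bounded and convex, and let $\underline u\in C(\overline\Omega)$ be a subsolution. Then there is a unique solution in $C(\overline\Omega)$ with the same boundary values. Indeed, consider the subsolutions $v\ge\underline u$ in $C(\overline\Omega)$ with these boundary values. They lie below the harmonic extension of the data, so they are locally uniformly Lipschitz. Their supremum is therefore continuous in $\overline\Omega$, and Perron's argument shows that it is a solution. Uniqueness follows from (A2).

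\medskip
{\bf (A4) Higher regularity.} Let $u$ be a solution with $u_{jj}\le M$ as distributions for all $j$, where $M\ge1$. Then $u$ is smooth, with interior estimates of all orders in terms of $M$ and $\|u\|_{L^\infty}$.

To see this, let $\psi$ touch $u$ from below. At the contact point $\psi_{ii}\le M$, and either some $\psi_{ii}\le0$ or $\prod\psi_{ii}\le1$. So there are $\lambda_i\in(0,M]$ with $\lambda_i\ge\psi_{ii}$ and $\prod\lambda_i=1$, whence $\sum\psi_{ii}/\lambda_i\le n$. Together with (A1), this shows that $u$ is a viscosity solution of
$$\min\Big\{\sum a_iu_{ii}:\ a\in\mathcal A,\ a_i\ge1/M\Big\}=n.$$
This equation is concave and uniformly elliptic. The Evans-Krylov theorem \cite[Theorem 6.6]{CC} gives an interior $C^{2,\alpha}$ estimate. So (\ref{Eq}) holds classically, with $M^{1-n}\le u_{jj}\le M$, and Schauder theory gives the rest.

\end{document}
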